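\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\h}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Effective minimality for limit roots]{Effective minimality for limit roots of\\ infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

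\begin{document}

\begin{abstract}
Dyer, Hohlweg and Ripoll proved that an irreducible Coxeter group $W$ acts minimally on its set $E$ of limit roots. We prove minimality with a power saving, for the linear action and in arbitrary signature. If the root system is indefinite of rank at least three, then any limit root can be moved to within $O(T^{1-\theta})$ of any vector of size $T$ in the cone over $E$, by an element of norm $O(T)$. This holds in the classical geometric representation of every such group, and for all based root systems outside a locally finite union of hypersurfaces in the space of parameters. In terms of word length, orbits fill $E$ exponentially fast if there is no affine subdiagram, and polynomially fast otherwise. Some exceptional set is unavoidable: in rank seven the convergence can be arbitrarily slow. The exponent $\theta$ cannot be chosen uniformly, even for a fixed group.
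\end{abstract}

\maketitle

\section{Introduction}

The roots of an infinite Coxeter group $W$ of finite rank form a discrete set, but their directions accumulate. The set $E$ of these \emph{limit roots} was introduced by Hohlweg, Labb\'e and Ripoll \cite{HLR}. It lies on the isotropic cone, and Dyer \cite{Dy} showed that it generates the closed imaginary cone. The first main theorem of Dyer, Hohlweg and Ripoll \cite[Theorem~3.1]{DHR} concerns an irreducible root system. It says that the orbit of any normalized root, or of any point of the imaginary convex body, contains $E$ in its closure. In particular $W$ acts minimally on $E$. In signature $(n-1,1)$, minimality was also obtained by Higashitani, Mineyama and Nakashima \cite{HMN}. For non-degenerate forms, it identifies $E$ with one of Benoist's limit sets \cite{Be}; see \cite[Appendix~A]{DHR}.

These results do not say how large an element of $W$ must be to bring one point close to another. The rate at which roots converge to $E$ is listed as an open problem in \cite[\S7.7]{DHR}. Conze and Guivarc'h \cite{CG} proved qualitative density theorems for linear orbits in the cone over a limit set. For geometrically finite subgroups of $SO(n,1)$, effective results on linear orbits were obtained under additional hypotheses by Mohammadi and Oh \cite{MO} and by Tamam and Warren \cite{TW}. We know of no rate for Coxeter groups in general signature. There $E$ may contain simplices, and long words may contract some directions arbitrarily slowly.

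In \S\ref{se:prelim} we recall the framework of \cite{DHR}. In \S\ref{se:main} we state our main result, Theorem~\ref{thm:main}. For an irreducible indefinite root system of rank at least three, it provides $\theta>0$ such that, for every $u$ in the convex hull of the simple roots, every $y\in E$ and every $T\geq1$, some $w\in W$ satisfies
\[
\|w\|=O(T),\qquad w(u)=Ty+O(T^{1-\theta}).
\]
Thus both the direction and the size of $w(u)$ can be prescribed. The only hypothesis is the absence of certain integer relations, which we call resonances. It is automatic in the classical geometric representation, in signature $(n-1,1)$, and for word hyperbolic groups. No Diophantine condition is needed, the form may be degenerate, and locally only finitely many resonances matter. Corollary~\ref{cor:length} deduces that the rate in terms of word length is exponential or polynomial, according to the absence or presence of an affine subdiagram.

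The proof has three parts. In \S\ref{se:height} we control heights of roots by the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}. In \S\ref{se:facial} we treat isotropic vectors supported on proper subdiagrams, using a linear version of the blenders of Bonatti and D\'iaz \cite{BD}. In \S\ref{se:reduction} we reduce the general case to that one by renormalization. In \S\ref{se:slow} we show that no rate at all is valid for every based root system, and that $\theta$ cannot be uniform. Open problems are collected in \S\ref{se:open}.

\section{Imaginary cone, limit roots, and the numbers game}\label{se:prelim}

This section fixes notation and records the elementary estimates used later.

\subsection{Notation and known results}

Let $(\Phi,\Delta)$ be a based root system of finite rank in $(V,B)$, with Coxeter group $W$ and length function $\ell$. Thus $B(\alpha,\alpha)=1$ for $\alpha\in\Delta$, and the inner product of two distinct simple roots is either $-\cos(\pi/m)$ with $m\geq2$ an integer, or at most $-1$. We assume that $\Delta$ is a basis of $V$; see Remark~\ref{rem:main}(3) for the general case.

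For $v=\sum v_\alpha\alpha$ put $|v|=\sum|v_\alpha|$ and $\h v=v/\sum v_\alpha$. We write $\|w\|$ for the operator norm, and $w\cdot v=\h{w(v)}$. The \emph{height} of a positive root $\beta$ is $|\beta|$. Only finitely many roots have height below a given bound. The set of accumulation points of $\h\Phi$ is $E$. Put
\begin{gather*}
Q=\{v\mid B(v,v)=0\},\qquad \cK=\{v\in\cone(\Delta)\mid B(v,\alpha)\leq0\ \ \forall\alpha\in\Delta\},\\
\cZ=W(\cK),\qquad \cC=\ol{\cZ},\qquad \cN=\cC\cap Q.
\end{gather*}
The cone $\cZ$ is the imaginary cone.

For $J\subseteq\Delta$ we have the corresponding objects $V_J,W_J,\Phi_J,\cC_J,\cN_J$ of the facial subsystem, and the coordinate projection $v\mapsto v_J$. Let $\partial J$ be the set of simple roots outside $J$ that are adjacent to $J$ in the Coxeter graph, and let $J^\perp=\Delta\setminus(J\cup\partial J)$. We call a root system \emph{large} if it is irreducible, indefinite and of rank at least three. A \emph{dotted edge} is a pair $\{\alpha,\alpha'\}\subseteq\Delta$ with $B(\alpha,\alpha')=-\cosh d$, where $d>0$; we call $d$ its \emph{length}. Every connected subset of $\Delta$ is of finite type, affine, a dotted edge, or large.

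We use the following known facts.
\begin{enumerate}[(F1)]
\item We have $E\subseteq Q$ and $\cC=\cone(E)=\bigcap_{w}w(\cone(\Delta))$, and $B\leq0$ on $\cC\times\cC$ \cite[\S\S2.1--2.2]{DHR}. Hence $\cC\cap V_J=\cC_J$ and $\cN\cap V_J=\cN_J$, and these cones are direct sums over the components of $J$.
\item The limit roots of infinite dihedral reflection subgroups are dense in $E$ \cite[Theorem~4.2]{HLR}.
\item If two roots satisfy $|B(\gamma,\gamma')|\geq1$, then $\pm\gamma\pm\gamma'\in\cZ$ for some choice of signs (Brink--Howlett and Fu; see \cite[Proposition~5.6, Theorem~5.11]{DHR}).
\item If $\Phi$ is irreducible and indefinite, there is $z$ with all coordinates positive and $B(z,\alpha)<0$ for all $\alpha\in\Delta$ \cite[Lemma~2.4]{DHR}.
\item If $\Phi$ is large, then $W$ acts minimally on $E$, the set $E$ lies in no finite union of proper subspaces of $V$, and there are three positive roots with pairwise inner products less than $-1$ \cite[Theorems~3.1 and~6.12, Proposition~6.4]{DHR}.
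\end{enumerate}
Every infinite set of positive roots contains two distinct roots as in (F3). Indeed, two roots with $|B(\gamma,\gamma')|<1$ generate a finite group, and finite subgroups of $W$ have bounded order. So only finitely many such inner products occur. By Ramsey's theorem, a counterexample would contain infinitely many roots with a constant pairwise inner product in $(-1,1)$. Their Gram matrix would have infinite rank.

From now on $\Phi$ is large, and $z$ is fixed as in (F4). The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.

For vectors we write $x\leq y$ if $y-x\in\cC$. This order is $W$-invariant and implies the coordinatewise order. Order intervals are written $[x,y]$, and $M(p)=[-p,p]$. Since $z$ is interior to $\cC$, we have $\pm v\leq C|v|z$ for all $v$. Also $-B(z,v)\asymp|v|$ on $\cone(\Delta)$. Therefore
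\begin{equation}\label{eq:norm}
\|w\|\asymp|w(z)|\asymp-B(z,w(z))\asymp\|w^{-1}\|.
\end{equation}
It follows that, for $x\in\cC$ with $|x|=1$ and $x'\in\conv(\Delta)$,
\begin{equation}\label{eq:lip}
|w\cdot x-w\cdot x'|\leq C\|w\|^2|x-x'|
\end{equation}
whenever the right side is at most $1$.

\subsection{The numbers game}\label{ss:game}

A \emph{move} at $\alpha\in\Delta$ replaces a vector $y$ with $B(y,\alpha)>0$ by $s_\alpha(y)$. It lowers the coordinate $y_\alpha$ and keeps the others. A \emph{play} is a sequence of moves. Plays in $\cC$ and their limits are studied in \cite{Fu+} under the name of descending sequences.

If $\alpha_1,\dots,\alpha_m$ is a play from $y$, we say that $w=s_{\alpha_1}\cdots s_{\alpha_m}$ is \emph{legal} for $y$. The play ends at $w^{-1}(y)$. The roots $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}(\alpha_j)$ satisfy $B(y,\beta_j)>0$, so no two are opposite. Hence the word is reduced, and the $\beta_j$ are the positive roots made negative by $w^{-1}$.

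For $y\in\cC$, the inequality $s_{\beta_j}(y)\geq0$ reads $2B(y,\beta_j)\beta_j\leq y$. Thus
\begin{equation}\label{eq:cost}
w(z)=z+2\sum_j|B(z,\alpha_j)|\,\beta_j\ \leq\ z+C\Bigl(\sum_j\frac1{B(y,\beta_j)}\Bigr)y .
\end{equation}

A \emph{greedy} play always chooses a move with the largest inner product, and goes on as long as possible. For $y\in\cC$ these inner products are summable, so a greedy play converges to some $k\in\cK$. If $y\in\cN$, then $k\in\cK\cap Q$. A vector of $\cK\cap Q$ is orthogonal to its support. By the Perron--Frobenius theorem, all components of that support are affine.

\subsection{Affine subsystems}

Let $I\subseteq\Delta$ be connected and affine, and let $\delta=\delta_I$ be its limit root. Then $\delta\in\cK$ and $\cC_I=\R_{\geq0}\delta$. Put $b(x)=b_I(x)=-B(x,\delta)$, so that $b(x)\asymp|x_{\partial I}|$ on $\cone(\Delta)$. The form $B$ is positive definite on the subspace $V_I^0\subseteq V_I$ of vectors with coordinate sum zero. The translations form a subgroup of finite index in $W_I$. They are given by
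\begin{equation}\label{eq:tau}
\tau_\lambda(v)=v-b(v)\lambda+\bigl(\tfrac12b(v)B(\lambda,\lambda)-B(v,\lambda)\bigr)\delta\qquad(v\in V),
\end{equation}
where $\lambda$ runs over a full lattice in $V_I^0$; compare \cite[\S6.5]{Kac}.

\begin{lem}\label{lem:affine}
Let $x\in\cC$ and $b=b(x)$.
\begin{enumerate}[(a)]
\item For $e\in V_I$ and $r>0$, we have $\pm e\leq C|e|(r\delta+r^{-1}z)$.
\item We have $x_I=|x_I|\delta+O(\sqrt{|x_I|b}+b)$.
\item If $b>0$, every play of $x$ within $I$ is finite. If $u\in W_I$ is given by a maximal such play and $x'=u^{-1}(x)$, then $x'_I=|x'_I|\delta+O(b)$ and $u(z)\leq C(z+x/b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The case $r\leq1$ is clear. For $r>1$, take $j=\lceil r\rceil$ and $\lambda$ in a basis of the lattice. Then $\tau_{\pm j\lambda}(z)\geq0$ gives $\pm j\lambda\leq C(z+j^2\delta)$. These $\lambda$, together with $\delta$, span $V_I$.

(b) Put $e=x_I-|x_I|\delta\in V_I^0$. For $\lambda$ in the same basis, $B(x,\lambda)=B(e,\lambda)+O(b)$. The sum of the $I$-coordinates of $\tau_{\pm j\lambda}(x)$ is nonnegative. Hence $|e|\leq C(|x_I|/j+jb)$ for every integer $j\geq1$. Now optimize $j$.

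(c) By \eqref{eq:tau}, the orbit $W_I(x)$ has finitely many points in each ball, so plays are finite. The numbers $B(x',\alpha)$, $\alpha\in I$, are nonpositive, and $B(x',\delta)=-b$. So they are all $O(b)$, which gives the estimate for $x'_I$.

Write $u=\tau_\lambda u_0$, with $u_0$ in a fixed finite set. The vector $x''=u_0(x')$ lies in $\cC$, and $B(x'',\lambda)=O(b|\lambda|)$. From $x=\tau_\lambda(x'')$ we get
\[
x/b\ \geq\ \tfrac12B(\lambda,\lambda)\delta-(\lambda+C|\lambda|\delta).
\]
Apply (a) to the last term, with $r$ a small multiple of $|\lambda|$. This gives $|\lambda|^2\delta\leq C(z+x/b)$. Finally,
\[
u(z)\leq C\tau_\lambda(z)\leq C\bigl(\tau_\lambda(z)+\tau_{-\lambda}(z)\bigr)\leq C(z+|\lambda|^2\delta).\qedhere
\]
\end{proof}

\section{The $W$-action on $E$ is minimal with a power saving}\label{se:main}

We state the main theorem and its consequences, and reduce the theorem to three propositions.

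\begin{defi}
A \emph{resonance} is a relation $n_1/d_1+\dots+n_k/d_k=0$, where $d_1,\dots,d_k$ are the lengths of pairwise orthogonal dotted edges and the $n_i$ are integers, not all zero. Its \emph{order} is $\max|n_i|$.
\end{defi}

\begin{thm}\label{thm:main}
Let $(\Phi,\Delta)$ be large. Let $U\subseteq V$ be a compact set, each element of which has negative inner product with some limit root.
\begin{enumerate}[(a)]
\item Suppose that there is no resonance. Then there are $\theta=\theta(\Phi)>0$ and $C=C(\Phi,U)$ such that, for all $u\in U$, $y\in E$ and $T\geq1$, some $w\in W$ satisfies
\begin{equation}\label{eq:main}
\|w\|\leq CT\qquad\text{and}\qquad|w(u)-Ty|\leq CT^{1-\theta}.
\end{equation}
\item Let the lengths of the dotted edges vary in a compact subset of $(0,\infty)$, the other inner products being fixed. There is $N$ such that the conclusion of (a) holds for each of these root systems that has no resonance of order at most $N$.
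\item With no hypothesis on resonances, \eqref{eq:main} holds with $o(T)$ in place of $CT^{1-\theta}$, uniformly in $u$ and $y$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:main}
~
\begin{enumerate}[(1)]
\item Since $z\in\cone(E)$, one may take $U=\conv(\Delta)$. This set contains the imaginary convex body and all normalized roots. After normalization, \eqref{eq:main} gives $|w\cdot u-y|=O(T^{-\theta})$, an effective form of all three parts of \cite[Theorem~3.1]{DHR}. In the irreducible cases that are not large, $E$ has at most two points. The condition on $u$ is necessary: if it fails, then $B(w(u),z)\geq0$ for all $w$.
\item A resonance needs two orthogonal dotted edges. They span a subspace of signature $(2,2)$, and their group contains $\Z^2$. So there is no resonance if $\Phi$ has signature $(n-1,1)$ or if $W$ is word hyperbolic. The classical geometric representation has no dotted edge at all.
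\item Suppose that $\Delta$ spans $V$ but is only positively independent. Pull $B$ back along the natural map $\R^\Delta\to V$. This map is equivariant and changes norms on the positive cone by a bounded factor. Hence it maps one cone $\R_{>0}E$ onto the other, and Theorem~\ref{thm:main} descends to $V$.
\end{enumerate}
\end{rem}

To measure minimality by word length, put
\[
r(n)=\sup_{x,y\in E}\ \min_{\ell(w)\leq n}|w\cdot x-y|\qquad(n\geq1).
\]

\begin{cor}\label{cor:length}
Let $\Phi$ be as in Theorem~\ref{thm:main}(a) or (b).
\begin{enumerate}[(a)]
\item If $\Delta$ has no affine subset, then $e^{-Cn}\leq r(n)\leq Ce^{-cn}$. Moreover, the linear action on $\R_{>0}E$ is minimal, and for all $x,y\in E$ some $w$ with $\ell(w)\leq n$ satisfies $|w(x)-y|\leq Ce^{-cn}$.
\item If $\Delta$ has an affine subset, then $c/n\leq r(n)\leq Cn^{-\theta}$, and the linear action on $\R_{>0}E$ is not minimal.
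\item We have $\dist(\h\beta,E)\asymp|\beta|^{-2}$ for $\beta\in\Phi^+$. For large $T$, the roots of a given orbit with height between $T$ and $2T$ form, after normalization, a set at Hausdorff distance $O(T^{-\theta})$ from $E$.
\end{enumerate}
\end{cor}

\subsection{Approximable sets and the proof of Theorem~\ref{thm:main}}

A nonzero $x\in\cN$ is \emph{$K$-approximable} if, for each $\e\in(0,\frac12]$, there is $\beta\in\Phi^+$ with $|\beta|\leq\e^{-K}$ and $|\h\beta-\h x|\leq\e$. We also count $0$ as $K$-approximable. A subset of $\cN$ is \emph{approximable} if one $K$ works for all its elements.

Constant factors in the two inequalities can be absorbed by enlarging $K$. By \eqref{eq:lip}, a $W$-translate of an approximable set is approximable. A dihedral limit root is approximable, since the roots of its dihedral subsystem give precision $\e$ at height $O(1/\e)$.

The following propositions are proved in \S\S\ref{se:height}--\ref{se:reduction}.

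\begin{prop}\label{prop:height}
There is $\theta_0>0$ with the following property. Let $y\in\cN$ with $|y|=1$, let $\gamma\in\Phi^+$ with $|\h\gamma-y|\leq\e$, and let $T\geq|\gamma|^4$. Then some root $\beta$ satisfies $|\beta-Ty|\leq CT(\e+T^{-\theta_0})$.
\end{prop}

If all of $\cN$ is $K$-approximable, we may take $\e=T^{-1/(4K)}$ for large $T$. This yields $\theta\in(0,1]$ such that
\begin{equation}\label{eq:roots}
\dist(Ty,\Phi)\leq CT^{1-\theta}\qquad(y\in\cN,\ |y|=1,\ T\geq1).
\end{equation}

\begin{prop}\label{prop:facial}
Let $J\subsetneq\Delta$. There is $N$, which can be chosen locally uniformly in the lengths of the dotted edges, with the following property. Suppose that there is no resonance of order at most $N$, and that $\Phi_I$ satisfies \eqref{eq:roots} for every large component $I$ of $J$. Then $\cN_J$ is approximable by roots of $\Phi$.
\end{prop}

\begin{prop}\label{prop:reduction}
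If $\cN_J$ is approximable by roots of $\Phi$ for every $J\subsetneq\Delta$, then so is $\cN$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is a case of (b). By compactness, one $N$ serves in Proposition~\ref{prop:facial} for all the root systems in (b), all their large facial subsystems, and all proper subsets $J$ of these. Suppose that there is no resonance of order at most $N$. By induction on the rank, Propositions~\ref{prop:facial} and~\ref{prop:reduction} show that every large facial subsystem has an approximable cone $\cN$, and hence satisfies \eqref{eq:roots}. In particular $\Phi$ does.

For $u\in U$ and $y\in E$, minimality gives $w_0$ with $B(w_0(u),y)<0$. By compactness we may take $w_0$ in a finite set, with $B(w_0(u),y)\leq-c$. We may assume that $T$ is large. Define $T_1\asymp\sqrt T$ by $2T_1^2|B(w_0(u),y)|=T$, and choose a root $\beta=T_1(y+O(T_1^{-\theta}))$. Then $w=s_\beta w_0$ has norm $O(T)$, and
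\[
w(u)=w_0(u)-2B(w_0(u),\beta)\beta=T\bigl(y+O(T^{-\theta/2})\bigr).
\]
This proves (b).

For (c), fix $\e>0$. Finitely many normalized roots come within $\e$ of every point of $E$. So Proposition~\ref{prop:height} gives $\dist(Ty,\Phi)=o(T)$, uniformly for $y\in E$. We conclude in the same way.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:length}}

(a) Here $\cK\cap Q=\{0\}$. By compactness, there is $c>0$ such that every nonzero $x\in\cone(\Delta)$ with $|B(x,x)|\leq c|x|^2$ has a move that multiplies $|x|$ by at most $1-c$. So $O(1+\log\|w\|)$ moves bring $w(z)$ into a fixed ball. By \eqref{eq:norm}, only finitely many elements send $z$ into that ball. Hence $\ell(w)=O(1+\log\|w\|)$, and Theorem~\ref{thm:main} gives the upper bound.

The set $E$ contains a subset of positive Hausdorff dimension, namely the set $E'$ of \S\ref{se:height}. It therefore cannot be covered by fewer than $c\e^{-c}$ balls of radius $\e$. There are at most $|\Delta|^{n+1}$ elements of length at most $n$, which gives the lower bound.

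Given $x\in E$ and a large $T_0$, some $O(\log T_0)$ moves bring $x$ to a vector $u/T$ with $u\in E$ and $T\asymp T_0$. By \eqref{eq:main}, an element of length $O(\log T_0)$ sends $u/T$ to within $O(T^{-\theta})$ of $y$. The same argument applies to any positive multiple of $x$, so the linear action is minimal.

(b) The equality in \eqref{eq:cost} holds for every reduced word. It gives $\ell(w)=O(\|w\|)$, hence the upper bound.

Let $I$ be connected and affine. Choose $x\in E$ with $b_I(x)>0$, a nonzero lattice vector $\lambda$, and $\alpha\in\Phi_I$ with $B(\alpha,\lambda)<0$. By \eqref{eq:tau}, for large $j$ the limit root $y_j=\tau_{j\lambda}\cdot x$ satisfies $|y_j-\delta|\leq C/j$ and $B(y_j,\alpha)\geq c/j$. Suppose that $v=w\cdot\delta$ is within $c'/j$ of $y_j$, for a small constant $c'$. Then
\[
B(v,\alpha)\geq c/(2j),\qquad -2B(v,\delta)=B(v-\delta,v-\delta)=O(j^{-2}).
\]
So $v$ has positive inner product with the roots $\tau_{m\lambda}(\alpha)=\alpha+m|B(\alpha,\lambda)|\delta$ for $0\leq m\leq c''j$. All but boundedly many of them are positive. Since $\delta\in\cK$, they are all made negative by $w^{-1}$. Thus $\ell(w)\geq c''j-C$. Taking $j$ to be a large multiple of $n$ gives $r(n)\geq c/n$. Finally, $\delta\in\cK$ implies $|w(\delta)|\geq1$ for all $w$, so the linear orbit of $\delta$ is not dense.

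(c) We have $|\beta|^{-2}=B(\h\beta,\h\beta)\leq C\dist(\h\beta,E)$. Conversely, since $z\in\cone(E)$, some $x\in E$ has $B(x,\beta)\leq-c|\beta|$. Then $s_\beta(x)=x+2|B(x,\beta)|\beta$, so $s_\beta\cdot x\in E$ is within $O(|\beta|^{-2})$ of $\h\beta$. The last assertion follows by applying \eqref{eq:main} to a simple root $u$, with $3T/2$ in place of $T$. \qed

\section{Roots of prescribed height}\label{se:height}

The aim of this section is to prove Proposition~\ref{prop:height}. As in \cite[Theorem~3.11]{DHR}, we use that the reflection in a high root is close to a map of rank one. This reduces the problem to one well-chosen direction.

\begin{lem}\label{lem:ray}
There are $x\in E$ and $\theta_1>0$ such that $\dist(Tx,\Phi)=O(T^{1-\theta_1})$ as $T\to\infty$.
\end{lem}

A finite measure $\mu$ on $\R$ with compact support is \emph{$s$-regular} if $\mu(I)\asymp|I|^s$ for all intervals $I$ of length at most $1$ centered on the support. We need the following result.

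\begin{thm}[{Dyatlov--Jin \cite[Theorem~1]{DJ}}]\label{thm:fup}
Let $\mu,\mu'$ be $s$-regular, with $0<s<1$, and supported in compact intervals $I,I'$. Let $\varphi\in C^2(I\times I')$ be real, with nowhere vanishing mixed derivative. Then there is $\e_0>0$ such that the operator $L^2(\mu')\to L^2(\mu)$ with kernel $e^{i\omega\varphi}$ has norm $O(|\omega|^{-\e_0})$ for real $\omega$ with $|\omega|>1$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:ray}]
Take three roots as in (F5). Their span $V'$ has signature $(2,1)$, and we work inside it. They generate a group $W'$, which acts on the hyperbolic plane by reflections in three ultraparallel lines bounding a common region. This group is convex cocompact, non-elementary and not cocompact. By \cite{Su}, its limit set $E'$ is the support of an $s$-regular measure on the boundary circle, with $0<s<1$.

We first claim that $E'\subseteq E$ and that, for $a\in E'$ and $R\geq1$, there is a root
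\begin{equation}\label{eq:betaa}
\beta_a=r_a\,a+O(1),\qquad r_a=|\beta_a|\asymp R.
\end{equation}
Fix a point in the convex hull of $E'$. Let $h$ be the translation of length $\log R$ along the geodesic from that point to $a$. Then $h(v)=Rf_a(v)a+O(|v|)$, where $f_a$ is a linear form of norm $\asymp1$. By convex cocompactness, $h=uk$ with $u\in W'$ and $k$ in a fixed compact set. One of the three roots, say $\alpha$, has $|f_a(k^{-1}(\alpha))|\asymp1$. We take $\beta_a=\pm u(\alpha)$. For fixed $R$ only finitely many roots are involved, and we can make $\beta_a$ a Borel function of $a$.

Let $g\in W'$ be the product of two of the three reflections. Let $x\in E'$ be its attracting point, with eigenvalue $\lambda>1$. Choose disjoint closed arcs that meet $E'$, avoid $x$, and have their endpoints outside $E'$. Restrict the measure to each arc and normalize, to get probability measures $\mu,\mu'$. For $a,a'$ in their respective supports put
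\[
\sigma(a,a')=s_{\beta_x}s_{\beta_a}s_{\beta_{a'}},\qquad
e^{\psi(a,a')}=8r_x^2r_a^2r_{a'}^2\,|B(x,a)B(a,a')B(a',x)|\asymp R^6 .
\]
By \eqref{eq:betaa}, $s_{\beta_a}(v)=-2r_a^2B(a,v)a+O(R|v|)$. Hence
\begin{equation}\label{eq:sigma}
\sigma(a,a')(v)=e^{\psi(a,a')}\Bigl(\frac{B(a',v)}{B(a',x)}\,x+O(|v|/R)\Bigr).
\end{equation}

Let $t,t'$ be projective parameters of $a,a'$ on the circle, with $x$ at infinity. Then $|B(a,a')|$ is $(t-t')^2$ times a function of $t$ times a function of $t'$. Therefore
\[
\psi=2\log|t-t'|+F_R(t)+G_R(t')
\]
for real Borel functions $F_R,G_R$. Let $\nu_R$ be the image of $\mu\times\mu'$ under $\psi$. Apply Theorem~\ref{thm:fup} with $\varphi=2\log|t-t'|$, treating $e^{i\omega F_R}$ and $e^{i\omega G_R}$ as test functions. It shows that the Fourier transform of $\nu_R$ is $O((1+|\omega|)^{-\e_0})$, uniformly in $R$.

For $k>2/\e_0$, the convolution power $\nu_R^{*k}$ thus has a density whose Lipschitz constant is bounded independently of $R$. It has mass one and lives on an interval of bounded length. So its support contains an interval of length $c>0$. Replacing $k$ by a fixed multiple, we may assume that $k\geq2$ and that the support contains an interval of length $\log\lambda$. This interval lies within $O(1)$ of $6k\log R$.

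For large $T$, take $R=T^{1/(7k)}$. Then there are an integer $j\geq0$ and pairs $(a_i,a_i')$ such that
\[
j\log\lambda+\log r_x+\sum_{i=1}^k\psi(a_i,a_i')=\log T+O(1/R).
\]
By \eqref{eq:sigma} and $\|g^j\|=O(\lambda^j)$, the root $g^j\sigma(a_1,a_1')\cdots\sigma(a_k,a_k')(\beta_x)$ equals $T(x+O(1/R))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
The conclusion of Lemma~\ref{lem:ray} holds for each point of $W\cdot x$. By (F5), this orbit contains a basis of $V$. Since $|B(z,y)|\asymp1$, some member $x'$ of this basis has $B(x',y)\leq-c$. Put
\[
T_1=\frac{T}{2|\gamma|^2|B(x',y)|}\geq c\sqrt T,
\]
and take a root $v=T_1(x'+O(T_1^{-\theta_1}))$. Since $|\gamma|^{-2}=B(\h\gamma,\h\gamma)=O(\e)$, we obtain
\[
s_\gamma(v)=2|\gamma|^2\bigl(-B(v,y)y+O(\e|v|)\bigr)=T\bigl(y+O(\e+T^{-\theta_1/2})\bigr).\qedhere
\]
\end{proof}

\section{Approximation on facial subsystems}\label{se:facial}

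We prove Proposition~\ref{prop:facial}. That commuting subsystems can produce convex combinations of their limit roots is seen in \cite[Example~5.8]{HLR} and \cite{Dy}. To reach a given combination efficiently, we must adjust the heights in the different components. For a dotted edge, the available heights form essentially a geometric progression. We therefore use them only for a coarse adjustment, and make the fine adjustment by choosing the starting root.

\subsection{The coarse adjustment}

Let $I_1,\dots,I_l$ be the components of $J$ that are not of finite type. Number them so that the dotted edges are $I_1,\dots,I_k$, with lengths $d_i$. For $i>k$, the system $\Phi_{I_i}$ satisfies \eqref{eq:roots}: by hypothesis if it is large, and by \eqref{eq:tau} if it is affine. Let $\theta$ be a common exponent.

A \emph{frame} is a tuple $(y_1,\dots,y_l)$ with $y_i\in\cN_{I_i}$ and $|y_i|=1$. For $i\leq k$, the vector $y_i$ is one of the two limit roots of $I_i$; call the other $y_i^-$. By (F5), some limit root is orthogonal to none of the $y_i$ and $y_i^-$. So some root $\gamma$ has negative inner product with all of them. The set of frames is compact. Hence we can take $\gamma$ in a finite set $\Gamma$, with all these inner products at most $-c_0<0$.

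It suffices to treat the frames with a given $\gamma$ and given $y_1,\dots,y_k$. Assume for now that $k\geq1$. For $i\leq k$, let $g_i$ be the product of the two simple reflections of $I_i$, ordered so that $g_i(y_i)=e^{2d_i}y_i$. Put $f_i=B(\cdot,y_i^-)/B(y_i,y_i^-)$ and $F=(f_1,\dots,f_k)$. For $a\in\Z_{\geq0}^k$, the element $g^a=\prod g_i^{a_i}$ satisfies
\begin{equation}\label{eq:ga}
g^a(v)=\sum_{i\leq k}e^{2a_id_i}f_i(v)\,y_i+O(|v|).
\end{equation}

For $j\leq k$ put $v_j=s_\gamma(y_j)$. Let $Y$ be their span and $Y^+=\sum\R_{>0}v_j$. The matrix
\[
f_i(v_j)=f_i(y_j)+2f_i(\gamma)\,|B(y_j,\gamma)|
\]
is the identity plus a positive matrix of rank one. So $F|_Y$ is invertible, and $F(Y^+)$ contains a box $\mathcal O=\prod_i[e^{-\eta}q_i^0,e^{\eta}q_i^0]$ with $\eta>0$ and all $q_i^0>0$.

One $\eta$ serves for all our finitely many choices, and it also serves for all nearby lengths. Indeed, write each member of $\Gamma$ as a fixed word applied to a simple root. These roots, and the limit roots of the dotted edges, vary continuously with the lengths. By (F1), a limit of frames for converging lengths is a frame. So $\Gamma$ remains suitable nearby, with $c_0/2$ in place of $c_0$, and the above matrices vary continuously.

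\begin{lem}\label{lem:kron}
There is $N$, depending only on $k$, $\eta$ and an upper bound for the $d_i$, with the following property. If there is no resonance of order at most $N$, then there is $C$ such that, for all $c_1,\dots,c_k>0$ and $T_0>0$, some $T\in[T_0,CT_0]$ and $a\in\Z^k$ satisfy
\[
(Tc_ie^{-2a_id_i})_{i\leq k}\in\mathcal O.
\]
\end{lem}

\begin{proof}
Let $G$ be the closure of $\{(t/2d_i)_i\mid t\in\R\}$ in $\R^k/\Z^k$. The nontrivial characters that are trivial on $G$ correspond to resonances. Choose a real trigonometric polynomial that has positive mean and is negative outside the $\eta/(4\max d_i)$-neighbourhood of $0$. Let $N$ bound its frequencies. If there is no resonance of order at most $N$, then its average over any coset of $G$ equals its mean. So every coset meets that neighbourhood.

Each forward orbit of the linear flow is dense in its coset. Hence it enters the interior of the box that corresponds to $\mathcal O$. By compactness of the torus, it does so in bounded time. Take $t=\log T$.
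\end{proof}

We fix this $N$ and assume that there is no resonance of order at most $N$.

\subsection{The fine adjustment}

Let $X=\{x\in\cN_J\mid|x|=1,\ B(x,\gamma)\leq-c_0\}$. For $x\in X$ we have
\[
B(v_j,x)=B(y_j,x)-2B(y_j,\gamma)B(\gamma,x)<0.
\]
So, for small $\kappa>0$, the open convex cone
\[
\Omega=\{v\in V\mid -B(v,x)>\kappa|v|\ \ \forall x\in X\}
\]
contains $\gamma$ and $Y^+$. Its closure contains no line, and $f_i(v)\asymp|v|$ on it. The next lemma is a covering argument of the kind used for blenders \cite{BD}.

\begin{lem}\label{lem:blender}
For $q\in\mathcal O$ and $\e\in(0,\frac12]$, there is a root $v\in\Omega$ with $|v|\leq\e^{-C}$ and $F(v)=r(q+O(\e))$, where $r\asymp|v|$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the set of subspaces $H\subseteq V$ of codimension $k-1$ such that $H\cap Y$ is a line meeting $Y^+$. It is open in the Grassmannian. It contains $H_q=F^{-1}(\R q)$ for each $q\in\mathcal O$. Let $\mathcal U_0\subseteq\mathcal U$ be a compact set whose interior contains all these $H_q$.

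Let $H\in\mathcal U_0$, and write $H\cap Y=\R\sum c_iv_i$ with $c_i>0$. Apply Lemma~\ref{lem:kron} with $T_0\to\infty$, and pass to a subsequence along which the resulting points of $\mathcal O$ converge to some $q'$. By \eqref{eq:ga}, the maps $T^{-1}s_\gamma g^a$ converge to
\[
P\colon v\longmapsto\sum_{i\leq k}(c_i/q'_i)f_i(v)\,v_i.
\]
This map sends $\ol\Omega\setminus\{0\}$ into $\Omega$. Its image $Y$ is transverse to $H$, and $P^{-1}(H)=H_{q'}$. Hence some $u=s_\gamma g^a$ satisfies
\[
u(\ol\Omega\setminus\{0\})\subseteq\Omega,\qquad u^{-1}(H)\in\operatorname{int}\mathcal U_0.
\]
By compactness, finitely many such $u$ suffice for all $H\in\mathcal U_0$.

Start from $H_q$ and iterate $m$ times. We get a product $w$ of $m$ elements of this finite set with $w^{-1}(H_q)\in\mathcal U_0$. In particular $H_q$ meets $w(\Omega)$. By Birkhoff's theorem \cite{Bi}, a linear map sending $\ol\Omega\setminus\{0\}$ into $\Omega$ contracts the Hilbert metric of $\Omega$ by a factor less than one. So the unit vectors of $w(\Omega)$ form a set of diameter $O(e^{-cm})$. Take $v=w(\gamma)$, with $m$ a large multiple of $\log(1/\e)$.
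\end{proof}

\subsection{Proof of Proposition~\ref{prop:facial}}

A unit vector of $\cN_J$ has the form $y=\sum_{i\leq l}c_iy_i$, for a frame and coefficients $c_i\geq0$. Let $\e$ be small. At the cost of an error $O(\e)$, assume that all $c_i\geq\e$.

Apply Lemma~\ref{lem:kron} with $T_0=\e^{-1-2/\theta}$. It gives $T$, a vector $a$ with nonnegative entries, and a point $q\in\mathcal O$. Take $v$ and $r$ from Lemma~\ref{lem:blender}. By \eqref{eq:ga},
\[
g^a(v)=rT\Bigl(\sum_{i\leq k}c_iy_i+O(\e)\Bigr).
\]
If $k=0$, this also holds with $v=\gamma$, $r=1$, $T=T_0$ and $g^a=1$.

For $i>k$ we have $-B(v,y_i)\asymp|v|\asymp r$. Define $T_i$ by $2T_i^2|B(v,y_i)|=rTc_i$. Then $T_i^{-\theta}=O(\e)$, so there is a root $\beta_i=T_i(y_i+O(\e))$ in $\Phi_{I_i}$. Since the components are orthogonal,
\[
\Bigl(\prod_{i>k}s_{\beta_i}\Bigr)g^a(v)=g^a(v)-2\sum_{i>k}B(v,\beta_i)\beta_i=rT\bigl(y+O(\e)\bigr).
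\]
This is a positive root of height at most $\e^{-C}$. \qed

\section{Reduction to facial subsystems}\label{se:reduction}

We prove Proposition~\ref{prop:reduction}. To $y\in\cN$ we attach convex bodies $M_m(y)$ that decrease up to a constant factor. In the directions where they shrink quickly, approximation is automatic. In the other directions they are nearly constant during a long interval of time. We show that an approximable cone then matches $y$ exactly in those directions.

\subsection{Admissible vectors}

Call $y\in\cN$ \emph{admissible} if $B$ is positive semidefinite on the span of $\{\alpha\in\Delta\mid y_\alpha>1\}$. Unit vectors of $\cN$ are admissible, and moves preserve admissibility.

A sequence $(y_n)$ of admissible vectors has \emph{limit} $(J,y')$ if its coordinates in $J$ tend to $\infty$ and $(y_n)_{\Delta\setminus J}\to y'$. Every sequence has a subsequence with a limit. The sequence is \emph{split} if moreover $y'\in V_{J^\perp}$. This is automatic when $J$ is empty.

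\begin{lem}\label{lem:limit}
Let $(y_n)$ be a sequence of admissible vectors with limit $(J,y')$.
\begin{enumerate}[(a)]
\item All components of $J$ are affine, and $(y_n)_\beta\leq1$ for $\beta\in\partial J$ and large $n$.
\item Let $I$ be a component of $J$ with $\lim b_I(y_n)>0$. After a maximal play of $y_n$ within $I$, the coordinates in $I$ are bounded independently of $n$.
\item If the sequence is split, then $y'\in\cN$, and for any positive $\eta_n\to0$,
\[
[0,y_n+\eta_nz]\subseteq\cC_J+[0,y']+o(1)\,M(y_n+z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] Let $I\subseteq\Delta$ and $x_n\in\cC$. If $(x_n)_I\to x'$ and $(x_n)_{\partial I}\to0$, then $x'\in\cC_I$.
\end{itemize}
It follows from (F1), since $(w(x_n))_I\to w(x')$ for each $w\in W_I$.

(a) A component $I$ of $J$ is of finite or affine type, by admissibility. Applying $(*)$ to a subsequence of $y_n/|(y_n)_I|$ shows that $\cC_I\neq\{0\}$. So $I$ is affine. For $\beta\in\partial I$, the set $I\cup\{\beta\}$ is indefinite, which gives the second claim.

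(b) Perform a maximal play in each component $I$ with $b_I(y_n)>0$. Plays in different components do not affect each other. By Lemma~\ref{lem:affine}(b) and (c), the result is $\sum_Ia_{I,n}\delta_I+r_n$, where $a_{I,n}\geq0$ and
\[
r_n=(y_n)_{\Delta\setminus J}+O\Bigl(\sum_Ib_I(y_n)\Bigr).
\]
The result is isotropic, and the forms $b_I$ are $W_J$-invariant. Hence
\begin{equation}\label{eq:iso}
2\sum_Ia_{I,n}\,b_I(y_n)=B(r_n,r_n).
\end{equation}
The right side is bounded, and (b) follows.

(c) Now all $b_I(y_n)\to0$. By $(*)$ we have $y'\in\cC$, and \eqref{eq:iso} gives $B(y',y')\geq0$. So $y'\in\cN$.

Let $x_n\in[0,y_n+\eta_nz]$. It suffices to treat subsequences along which $(x_n)_{\Delta\setminus J}$ converges, say to $x'$. Applying $(*)$ to $x_n$ and to $y_n+\eta_nz-x_n$ shows that $x'\in[0,y']$. Put $t_I=|(y_n)_I|$, which tends to $\infty$. By Lemma~\ref{lem:affine}(b),
\[
y_n=\sum_I(t_I\delta_I+e_I)+O(1),\qquad x_n=\sum_I\bigl(|(x_n)_I|\delta_I+e'_I\bigr)+x'+o(1),
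\]
where $e_I,e_I'\in V_I$ have norm $o(\sqrt{t_I})$. By Lemma~\ref{lem:affine}(a) with $r=\sqrt{t_I}$, the vectors $\pm e_I$ and $\pm e_I'$ are at most $o(1)(t_I\delta_I+z)$. The first expansion then gives $\sum t_I\delta_I\leq2y_n+O(1)z$. With this, the second gives the claim.
\end{proof}

\subsection{Renormalization}

\begin{lem}\label{lem:step}
There are $L\geq2$ and $C$ such that each admissible $y$ has a legal element $u$ for which $Lu^{-1}(y)$ is admissible and $u(z)\leq\frac L2z+Cy$.
\end{lem}

\begin{proof}
Let $C_1\geq1$ be a constant for Lemma~\ref{lem:affine}(c), valid for all affine subsets. Put $L=2C_1^{|\Delta|}$. Suppose that $y_n$ violates the statement with $C=n$. We may assume that $(y_n)$ has a limit.

Perform, one after another, maximal plays in the components $I$ with $\lim b_I(y_n)>0$. Let $u_n$ be the resulting legal element. Repeated use of Lemma~\ref{lem:affine}(c) gives $u_n(z)\leq\frac L2z+C'y_n$, with $C'$ independent of $n$. By Lemma~\ref{lem:limit}(b), a subsequence of $\tilde y_n=u_n^{-1}(y_n)$ is split. Let $(J,y')$ be its limit.

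A greedy play of $y'$ converges to some $k\in\cK\cap Q$ supported in $J^\perp$. Choose an initial segment $u'\in W_{J^\perp}$ of this play with $|u'^{-1}(y')-k|<1/L$. For large $n$, the element $u'$ is legal for $\tilde y_n$, and the inner products of its moves are bounded below. So \eqref{eq:cost} gives $u'(z)\leq z+C''\tilde y_n$.

For large $n$, the coordinates of $Lu'^{-1}(\tilde y_n)$ that exceed $1$ lie in $J\cup\supp k$. This is an orthogonal union of affine sets. Thus $u=u_nu'$ satisfies the statement for $y_n$ with $C=C'+C''$, a contradiction.
\end{proof}

Fix such an element $u(y)$ for each admissible $y$, and put $\cR y=L\,u(y)^{-1}(y)$. Define
\begin{gather*}
w_m=u(y)\,u(\cR y)\cdots u(\cR^{m-1}y),\qquad A_m=L^{-m}w_m,\\
M_m(y)=A_m\bigl(M(\cR^my+z)\bigr)=M(y+A_mz).
\end{gather*}
Here $w_m$ is legal for $y$, and $A_m(\cR^my)=y$. The maps $A_m$ depend on $y$, which will be clear from the context.

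Lemma~\ref{lem:step} gives $A_{m+1}z\leq\frac12A_mz+Cy$. Summing the geometric series, we find a constant $C_0\geq1$, independent of $y$, such that
\begin{equation}\label{eq:mono}
y+A_{m+j}z\leq C_0(y+2^{-j}A_mz),\qquad M_{m+j}(y)\subseteq C_0M_m(y)\qquad(m,j\geq0).
\end{equation}
In particular, the norms $\|A_m\|$ are uniformly bounded when $|y|=1$.

\begin{lem}\label{lem:split}
For any sequence $(y_n)$ of admissible vectors, there is $m\geq0$ such that $(\cR^my_n)_n$ has a split subsequence.
\end{lem}

\begin{proof}
By a diagonal argument, assume that $(\cR^my_n)_n$ has a limit $(J_m,y'_m)$ for each $m$. The sets $J_m$ decrease, so they equal some $J$ from an index $m$ on.

Let $\beta\in\partial J$ and $j\geq0$. Consider the play from $\cR^my_n$ to $L^{-j}\cR^{m+j}y_n$, for large $n$. Throughout it, the coordinate at $\beta$ is at most $1$, while the coordinates in $J$ are large. So there is no move at $\beta$. By Lemma~\ref{lem:limit}(a),
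\[
(\cR^my_n)_\beta=L^{-j}(\cR^{m+j}y_n)_\beta\leq L^{-j}.
\]
Since $j$ is arbitrary, $(y'_m)_\beta=0$.
\end{proof}

\subsection{Isotropic faces}

For the rest of this section, assume that $\cN_J$ is approximable for all $J\subsetneq\Delta$. Call a closed convex cone in $\cN$ \emph{good} if it is approximable.

For $y\in\cN$, let $\mathcal F(y)=\R_{\geq0}[0,y]$ be the smallest face of $\cC$ containing $y$. It is closed, and totally isotropic by (F1). If $(J,y')$ is the limit of a split sequence and $J\neq\varnothing$, then
\begin{equation}\label{eq:good}
\cC_J+\mathcal F(y')\ \text{ is good},
\end{equation}
because it lies in $\cN_{J\cup J^\perp}$ and $\partial J\neq\varnothing$.

We show next that every isotropic face is a limit of good cones. This resembles the approximation of the ergodic measures of a foliation by disjoint curves, due to Lenzhen and Masur \cite{LM}. Say that $x\in\cC$ is \emph{facial} if some $W$-translate of $x$ has a zero coordinate. If $x$ is facial, then every closed convex cone contained in $\cN\cap\R_{\geq0}[0,x]$ is good.

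\begin{lem}\label{lem:orth}
If $\zeta\in\cZ$ and $x\in\cC$ are nonzero and orthogonal, then $\zeta+x$ is facial.
\end{lem}

\begin{proof}
We may assume that $\zeta\in\cK$. The set $J$ of simple roots orthogonal to $\zeta$ is proper, since $B(\zeta,z)<0$. We have $x\in\cC_J$, so $J$ has a component $I$ that is not of finite type. There is $k\in\cK$ with support $I$: take $\delta_I$, or use (F4). Any $\beta\in\partial I$ lies outside $J$, so $x_\beta=0$. Since $B(k,\zeta)=0$ and $B(k,\beta)<0$, also $\zeta_\beta=0$.
\end{proof}

\begin{lem}\label{lem:faces}
For $y\in\cN$ and $\eta>0$, there is a good cone $\Sigma$ with $[0,y]\subseteq\Sigma+\eta M(z)$.
\end{lem}

\begin{proof}
The face $\mathcal F(y)$ is generated by extreme rays of $\cC$, and $[0,y]$ is compact. So it suffices to prove the following: if $x_1,\dots,x_d$ span distinct extreme rays of $\mathcal F(y)$, then there are good cones $\Sigma_n$ with $\dist(x_i,\Sigma_n)\to0$ for all $i$. For $d=1$ this follows from (F1) and (F2).

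Let $d\geq2$. Replace $y$ by $\sum x_i$, and scale so that $|y|=1$. By Lemma~\ref{lem:split}, the sequence $y_n=\cR^ny$ is split along a subsequence. Let $(J,y')$ be its limit. The vectors $A_n^{-1}x_i$ lie in $[0,y_n]$, and the sets $M_n(y)$ are uniformly bounded. If $J\neq\varnothing$, then Lemma~\ref{lem:limit}(c) and \eqref{eq:good} show that the cones $\Sigma_n=A_n(\cC_J+\mathcal F(y'))$ work.

Suppose that $J=\varnothing$. Along a further subsequence, $A_n\to A$ and $A_n^{-1}x_i\to x_i'$. Then
\[
y'=\sum x_i',\qquad Ax_i'=x_i,\qquad A(\cC)\subseteq\cC.
\]
It is enough to find a good cone $\Sigma$ such that $A(\Sigma)$ contains all $x_i$, for then we can take $\Sigma_n=A_n(\Sigma)$. If $y'$ is facial, take $\Sigma=\mathcal F(y')$. Assume from now on that $y'$ is not facial.

Let $\Psi=\{\gamma\in\Phi^+\mid B(y',\gamma)>0\}$. For $\gamma\in\Psi$ and large $n$ we have $B(y,w_n(\gamma))>0$. Since $w_n$ is legal for $y$, this forces $w_n(\gamma)\in\Phi^+$. So $A\gamma=\lim L^{-n}w_n(\gamma)$ lies in $\R_{\geq0}E$. Let $f(v)$ be the coordinate sum of $Av$. Then $f\geq0$ on $\Psi$, and $f(y')=1$.

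\emph{We claim that $f$ is unbounded on $\Psi$.} Let $u_j$ be the initial segments of a greedy play of $y'$, and let $k$ be its limit. If $k\neq0$, a root of $\partial(\supp k)$ is played only finitely often. Its coordinate is then eventually zero, and $y'$ is facial. Thus $k=0$. All coordinates stay positive and tend to zero, so every simple root is played infinitely often. From
\[
1=\sum_{\alpha\in\Delta}\bigl(u_j^{-1}(y')\bigr)_\alpha\, f(u_j(\alpha))
\]
we see that $f(u_j(\alpha))$ is arbitrarily large for suitable $j$ and $\alpha$. A move at $\alpha'\neq\alpha$ adds to $u_j(\alpha)$ a nonnegative multiple of $u_j(\alpha')\in\Psi$. So it does not lower this value. When $\alpha$ is next played, the root $u_j(\alpha)$ itself belongs to $\Psi$. This proves the claim.

Let $\gamma\in\Psi$ with $f(\gamma)>0$. The $x_i'$ are pairwise orthogonal, so
\[
0\geq B(s_\gamma(x_i'),x_j')=-2B(x_i',\gamma)B(x_j',\gamma).
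\]
Hence $B(x_i',\gamma)\geq0$ for all $i$, and at least one inequality is strict. Whenever it is strict, the decomposition
\[
x_i=A(s_\gamma(x_i'))+2B(x_i',\gamma)A\gamma
\]
and the extremality of $x_i$ give $A\gamma\in\R_{>0}x_i$. So it is strict for exactly one $i$.

After renumbering, we therefore have infinitely many roots $\gamma$ with distinct positive values $f(\gamma)$, all orthogonal to $x_2',\dots,x_d'$ and all with $A\gamma\in\R x_1$. By (F3) and the remark following the list, two of them give a vector $\zeta=\pm\gamma\pm\gamma'\in\cZ$. It satisfies $f(\zeta)\neq0$.

Either $\zeta$ is isotropic, or it is a positive combination of the two limit roots of $\langle s_\gamma,s_{\gamma'}\rangle$. In both cases there is $\xi\in\cN$ in the span of $\gamma$ and $\gamma'$, with $\xi\leq\zeta$ and $f(\xi)\neq0$. Then $A\xi\in\R_{>0}x_1$. The cone $\Sigma=\cone(\xi,x_2',\dots,x_d')$ lies in $\cN$. By Lemma~\ref{lem:orth}, the vector $\zeta+x_2'+\dots+x_d'$ is facial. So $\Sigma$ is good, as required.
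\end{proof}

\subsection{Slow directions and the proof of Proposition~\ref{prop:reduction}}

\begin{lem}\label{lem:window}
For each $c\in(0,1]$ there is an integer $K\geq1$ with the following property. Let $y$ be admissible, and let $\pi$ be a linear map on $V$ such that
\[
\pi(M_K(y))\supseteq c\,\pi(M_0(y)).
\]
Then there are $m\leq K$ and a $K$-approximable $\xi\in\cN$ with
\[
A_m\xi-y\in\ker\pi\cap4C_0M_0(y).
\]
\end{lem}

\begin{proof}
Suppose that $(y_n,\pi_n)$ is a counterexample for $K=n$. By Lemma~\ref{lem:split}, there is $m$ such that $v_n=\cR^my_n$ is split along a subsequence. Let $(J,y')$ be its limit. With $A_m$ the map attached to $y_n$, put
\begin{gather*}
\eta=c/(2C_0^2),\qquad p_n=v_n+2^{m-n}z,\\
\pi_n'=\pi_nA_m,\qquad D_n=\pi_n'(M(v_n+z)).
\end{gather*}
By \eqref{eq:mono},
\[
\pi_n'(M(p_n))\supseteq C_0^{-1}\pi_n(M_n(y_n))\supseteq cC_0^{-1}\pi_n(M_0(y_n))\supseteq2\eta D_n.
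\]
Since $[0,2p_n]=p_n+M(p_n)$, it follows for large $n$ that
\[
\pi_n'(v_n)+\eta D_n\subseteq\pi_n'([0,2p_n]).
\]

There is a good cone $\Sigma$ with $\cC_J+[0,2y']\subseteq\Sigma+\frac\eta2M(z)$. This follows from \eqref{eq:good} if $J\neq\varnothing$, and from Lemma~\ref{lem:faces} otherwise. By Lemma~\ref{lem:limit}(c), for large $n$,
\[
[0,2p_n]\subseteq\Sigma_n+\eta M(v_n+z),\qquad\text{where }\ \Sigma_n=\Sigma\cap3M(v_n+z).
\]
Together these give $\pi_n'(v_n)+\eta D_n\subseteq\pi_n'(\Sigma_n)+\eta D_n$. All the sets involved are compact and convex. Comparing support functions, we get $\pi_n'(v_n)=\pi_n'(\xi)$ for some $\xi\in\Sigma_n$.

Then $A_m\xi-y_n$ lies in $\ker\pi_n$ and in $4M_m(y_n)\subseteq4C_0M_0(y_n)$. For large $n$ we have $m\leq n$, and all of $\Sigma$ is $n$-approximable. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
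Put $\nu=\dim V$, and give $V$ the Euclidean structure in which $\Delta$ is orthonormal. There is $c\in(0,1]$ with the following property: if $D'\subseteq C_0D$ are symmetric convex bodies of dimension at most $\nu$, and $\operatorname{vol}D'\geq\frac12\operatorname{vol}D$, then $D'\supseteq cD$. Indeed, by John's theorem we may assume that $D$ is comparable to a ball, and a bounded body of small width has small volume. Let $K$ be given by Lemma~\ref{lem:window} for this $c$.

Let $y\in\cN$ with $|y|=1$, and let $\e$ be small. The bodies $M_j=M_j(y)$ lie in a fixed ball. Let $t=\lceil C\log(1/\e)\rceil$, with $C$ large. We proceed in stages $i=0,1,\dots$. At stage $i$ we have orthonormal vectors $e_1,\dots,e_i$ such that
\begin{equation}\label{eq:thin}
|\langle e_l,v\rangle|\leq C_0\e\qquad\text{for }l\leq i,\ v\in M_j,\ j\geq itK.
\end{equation}
Since $y\in M_j$ and $\e$ is small, we must have $i<\nu$. Let $\pi$ be the orthogonal projection whose kernel is spanned by $e_1,\dots,e_i$. Consider the $t$ indices
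\[
j=itK,\ itK+K,\ \dots,\ (i+1)tK-K.
\]

Suppose first that $\operatorname{vol}\pi(M_{j+K})<\frac12\operatorname{vol}\pi(M_j)$ for all of them. Then $\pi(M_{(i+1)tK})$ has volume $O(2^{-t})$, so it does not contain the ball of radius $\e$ about $0$. Hence some unit vector $e_{i+1}$ in the image of $\pi$ has $|\langle e_{i+1},\cdot\rangle|\leq\e$ on $M_{(i+1)tK}$. By \eqref{eq:mono}, we reach stage $i+1$.

This cannot go on forever. So at some stage one of the indices $j$ has $\operatorname{vol}\pi(M_{j+K})\geq\frac12\operatorname{vol}\pi(M_j)$, and therefore $\pi(M_{j+K})\supseteq c\,\pi(M_j)$. Apply Lemma~\ref{lem:window} to $\cR^jy$ and $\pi A_j$. We get $m\leq\nu tK$ and a $K$-approximable $\xi$ with
\[
A_m\xi-y\in\ker\pi\cap4C_0M_j.
\]
By \eqref{eq:thin}, this vector has norm $O(\e)$. Thus $\xi\neq0$ and $|w_m\cdot\h\xi-y|=O(\e)$.

Also $\|w_m\|=O(L^m)\leq\e^{-C}$. Choose $\gamma\in\Phi^+$ with $|\h\gamma-\h\xi|\leq\e/\|w_m\|^2$ and height at most $(\|w_m\|^2/\e)^K$. By \eqref{eq:lip}, $|w_m\cdot\h\gamma-y|=O(\e)$. The root $w_m(\gamma)$ has norm at most $\e^{-C}$, and all constants are independent of $y$.
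\end{proof}

\section{Root systems with slow convergence}\label{se:slow}

One might hope that Theorem~\ref{thm:main}(a) holds for all large root systems, or with an absolute exponent. We show that both statements are false, already for the projective action. Put
\[
\rho(T)=\sup_{x,y\in E}\ \min_{\|w\|\leq T}|w\cdot x-y|.
\]
Minimality means that $\rho(T)\to0$, and \eqref{eq:main} gives $\rho(T)=O(T^{-\theta})$.

\begin{thm}\label{thm:slow}
~
\begin{enumerate}[(a)]
\item For every positive function $\phi$ tending to $0$ at infinity, there is a large root system of rank $7$ with $\limsup_{T\to\infty}\rho(T)/\phi(T)=\infty$.
\item There is a large root system of rank $7$ such that $2B$ is a symmetric generalized Cartan matrix and $\rho(T)\geq c/\log T$ for large $T$.
\item For every $\theta\in(0,1]$, there is a large root system of rank $5$ without resonance for which $\rho(T)$ is not $O(T^{-\theta})$. Its Coxeter group does not depend on $\theta$.
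\end{enumerate}
\end{thm}

It is convenient to work with roots. Let $\rho_\Phi(T)=\sup_{y\in E}\min_{|\beta|\leq T}|\h\beta-y|$. Approximate a fixed dihedral limit root to within $T^{-3}$ by a root of height $O(T^3)$, and apply \eqref{eq:lip}. This gives, for large $T$,
\begin{equation}\label{eq:compare}
\rho_\Phi(CT^4)\leq\rho(T)+C/T.
\end{equation}

\subsection{A family of examples}

Let $J$ consist of $k$ pairwise orthogonal dotted edges $\{\alpha_i^+,\alpha_i^-\}$, of lengths $d_i$. Let $\Delta=J\cup\{\gamma\}$, with $B(\gamma,\alpha)=-\Lambda<-1$ for all $\alpha\in J$. Define $x_i^\pm$ by
\[
\alpha_i^\pm=e^{d_i/2}x_i^\pm-e^{-d_i/2}x_i^\mp.
\]
These vectors are positive multiples of the limit roots of the $i$th edge, and $B(x_i^+,x_i^-)=-\frac12$.

Let $p_i^\pm=-2B(\cdot,x_i^\mp)$. Then $p_i^\pm(\gamma)=a_i$, where $a_i=\Lambda/\sinh(d_i/2)$. The reflection in $\alpha_i^\pm$ sends $x_i^\mp$ to $e^{d_i}x_i^\pm$. So for $g\in W_J$ we have
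\begin{equation}\label{eq:pg}
p_i^+\circ g=e^{m_id_i}p_i^{\pm}\qquad\text{for some }m_i\in\Z\text{ and some sign.}
\end{equation}

Let $\kappa\in(0,1)$ satisfy $\kappa+\kappa^{-1}=2\Lambda$. Let $D$ be the simplex with vertices $\gamma$ and $\gamma+\kappa\alpha$, $\alpha\in J$. Each $\gamma+\kappa\alpha$ is a multiple of a dihedral limit root; compare the polytopes of \cite[Proposition~6.9]{DHR}.

\begin{lem}\label{lem:pingpong}
Every positive root $\beta\notin\Phi_J$ has the form $\beta=\beta_\gamma\,g(v)$, with $\beta_\gamma\geq1$, $g\in W_J$ and $v\in D$.
\end{lem}

\begin{proof}
Every positive root is obtained from a simple root by simple reflections that increase the height. The assertion holds for $\gamma$ and is preserved by $W_J$. So we only need to consider $s_\gamma(\beta)$, where $\beta$ is in $\Phi_J^+$ or has the stated form.

On $D$ we have $B(\cdot,\gamma)\geq1-\Lambda\kappa>0$. So if $g=1$, then $s_\gamma$ does not increase the height. Suppose that $g\neq1$. Since $B(v,\alpha)<0$ for all $\alpha\in J$, the coordinates of $v$ increase along a reduced word for $g$. The first step makes one coordinate at least $2\Lambda-\kappa=\kappa^{-1}$. Hence $\beta_\gamma\leq\kappa|\beta_J|$, and this also holds for $\beta\in\Phi_J^+$. The $\gamma$-coordinate of $s_\gamma(\beta)$ is therefore
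\[
2\Lambda|\beta_J|-\beta_\gamma\geq\kappa^{-1}|\beta_J|\geq1.
\]
So $s_\gamma(\beta)$ has the stated form, with $g=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slow}}

For (a) and (b), take $k=3$ and $d_1=d_2=d$, with $d_3/d$ irrational. Put $\mu=1+\kappa e^{d/2}/a_1$. Choose $\Lambda$ so large that all $p_i^\pm$ are positive on $D$, and that
\[
\mu\,(1-\kappa e^{-d/2}/a_1)>1,\qquad\mu^2<e^d.
\]
Evaluation at the vertices shows the following, for any choice of the signs. The ratio $p_1^\pm/p_2^\pm$ lies between $\mu^{-1}$ and $\mu$ on $D$. It equals $\mu$ at exactly one vertex, and there $p_3^\pm/p_2^\pm=a_3/a_2$.

For $0\leq t\leq1$, let $y_t$ be the normalization of
\[
\mu a_1x_1^++a_2x_2^++e^ta_3x_3^+.
\]
Then $y_t\in E$. Indeed, apply to $\gamma+\kappa\alpha_1^+$ the element of $W_J$ that multiplies $x_1^+,x_2^+,x_3^+$ by $e^{2md},e^{2md},e^{2m'd_3}$. Then let $m,m'\to\infty$ with $2m'd_3-2md\to t$.

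Suppose that $\beta\in\Phi^+$ has $|\beta|\leq T$ and $|\h\beta-y_t|\leq\e$, with $\e$ small and $T$ large. Then $\beta\notin\Phi_J$, so $\beta=\beta_\gamma g(v)$ as in Lemma~\ref{lem:pingpong}. By \eqref{eq:pg},
\[
|\beta|\asymp p_i^+(\beta)=\beta_\gamma e^{m_id_i}p_i^\pm(v).
\]
Thus $|m_i|=O(\log T)$. Comparing $i=1$ with $i=2$ gives
\[
e^{(m_1-m_2)d}\,p_1^\pm(v)/p_2^\pm(v)=\mu+O(\e).
\]
Since $\mu^2<e^d$, this forces $m_1=m_2$. The linear form $\mu p_2^\pm-p_1^\pm$ vanishes at one vertex of $D$ and is positive at the others. So $v$ is within $O(\e)$ of that vertex. Comparing $i=3$ with $i=2$ now gives $t=m_3d_3-m_2d+O(\e)$. We conclude that, for large $T$, every $t$ between $0$ and $1$ is within $O(\rho_\Phi(T))$ of the set
\[
S_T=\{md_3\mid m\in\Z,\ |m|\leq C\log T\}+d\Z.
\]

(a) Take $d=1$. For each integer $q\geq2$, choose $T_q\geq q^2$ with $\phi(T_q)\leq q^{-2}$. By Baire's theorem, there is an irrational $d_3>0$ within $1/(q^2\log T_q)$ of $q^{-1}\Z$ for infinitely many $q$. For large such $q$ and $T=CT_q^4$, the set $S_T$ lies within $1/(4q)$ of $q^{-1}\Z$. Taking $t=1/(2q)$ gives $\rho_\Phi(T)\geq c/q$. By \eqref{eq:compare}, $\rho(T_q)\geq c/q-C/q^2$. So $\rho(T_q)/\phi(T_q)$ is unbounded.

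(b) Take $2\cosh d=3$, $2\cosh d_3=4$, and $\Lambda$ an integer. The numbers $e^d$ and $e^{d_3}$ are units greater than $1$ in $\mathbb Q(\sqrt5)$ and $\mathbb Q(\sqrt3)$, so $d_3/d$ is irrational. The set $S_T$ has $O(\log T)$ points in a bounded interval. Hence $\rho_\Phi(T)\geq c/\log T$, and we apply \eqref{eq:compare}.

(c) Take $k=2$, with $\cosh d_i\geq\Lambda$ and $d_1/d_2$ irrational. There is no resonance. Applying $W_J$ to $\gamma$ as above shows that $E$ contains the segment joining $\h{x_1^+}$ to $\h{x_2^+}$.

Let $\beta$ be obtained from a simple root by $m$ simple reflections that increase the height. They form a reduced word. Each of them raises its own coordinate above $\Lambda$ times any neighbouring coordinate. In each maximal block of the word without $s_\gamma$, keep only the letters of one dotted edge, chosen to occur at least as often as the other. At least $m/2$ letters remain, and consecutive ones are neighbours in the graph. Thus $|\beta|\geq\Lambda^{m/2}$.

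So there are $O(T^{2\log5/\log\Lambda})$ roots of height at most $T$. Since $E$ contains a segment, $\rho_\Phi(T)\geq cT^{-2\log5/\log\Lambda}$. By \eqref{eq:compare}, $\rho(T)$ is not $O(T^{-\theta})$ once $\log\Lambda>8\log5/\theta$. \qed

\section{Open problems}\label{se:open}

\subsection{The best exponent}
Our exponent $\theta$ comes from compactness arguments and is not explicit. By Theorem~\ref{thm:slow}(c) it must depend on the root system. We have not determined its optimal value. We also do not know whether it is bounded below over all classical geometric representations.

\subsection{Resonances of low order}
The root systems of Theorem~\ref{thm:slow}(a) and (b) have a resonance of order one. We do not claim that every resonance of low order destroys the power saving. It would be interesting to describe exactly the parameters for which \eqref{eq:main} holds, and to find which rates occur when there are at most two pairwise orthogonal dotted edges.

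\end{document}
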